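\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lat}{Lat}
\newcommand{\N}{\mathbb{N}}

\title{Lifting isomorphisms along inertia-free filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
   A filter of a nilpotent group determines a Lie ring graded by a commutative
   monoid. Maglione proved that, for finite, faithful, inertia-free filters,
   every group isomorphism is a lift of a graded Lie isomorphism. We deduce this
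   from a three-sentence lemma, using neither finiteness nor faithfulness. The
   same lemma leads to short proofs of his surjection and bijection between the
   Lie ring and the group.
\end{abstract}

\maketitle

\section{Introduction}

By work of Magnus~\cite{Magnus} and Lazard~\cite{Lazard}, the factors of a
suitable central series of a group form a graded Lie ring. Wilson~\cite{Wilson}
extended the construction to \emph{filters}, in which the subgroups are indexed
by a commutative monoid and need not form a chain. In this generality the Lie
ring may omit some sections of the group and repeat others.
Maglione~\cite{Maglione} introduced two conditions, \emph{inertia-free} and
\emph{faithful}, to exclude these defects. For finite filters satisfying both, he
showed that all group isomorphisms can be recovered from Lie isomorphisms. We
give a simpler proof of that theorem and of the three theorems that accompany it.

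\emph{As in~\cite{Maglione}, groups are finitely generated and nilpotent, and
monoids are finitely generated and commutative.} An \emph{$M$-filter functor}
assigns to each group $G$ a filter $\phi(G)=(\phi_s(G))_{s\in M}$ in such a way
that $\phi_s(G)^\alpha\leq\phi_s(H)$ for every homomorphism $\alpha:G\to H$. It
is inertia-free if each $\phi(G)$ is. We write $L(\phi(G))$ for the associated
Lie ring. Full definitions are in Section~\ref{sec:results}.

\begin{thmalpha}\label{thm:A}
   Let $\phi$ be an inertia-free $M$-filter functor. Every group isomorphism
   $G\to H$ is a lift of an $M$-graded Lie isomorphism
   $L(\phi(G))\to L(\phi(H))$.
\end{thmalpha}

The main theorem of~\cite{Maglione} is the case in which every $\phi(G)$ is also
finite and faithful.

\subsection{Group isomorphism and earlier work}

Filters are used in isomorphism testing to find characteristic subgroups and to
organize them; see~\cite{BGLQW, Refine, Wilson}. Theorem~\ref{thm:A} guarantees
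that a search through the lifts of graded Lie isomorphisms misses no isomorphism
of groups.

The only earlier proof we know is the one in~\cite{Maglione}. It passes through a
bijection between the Lie ring and the group. That bijection rests on a study of
generating sets compatible with a lattice of subgroups, two descent arguments,
and an induction showing that pre-images of graded polycyclic generating
sequences are such sets \cite[Sections~5--6]{Maglione}. For lifting, however, it
is enough that representatives of the homogeneous generators generate the group.
They need not be independent. We keep two ideas from~\cite{Maglione}: the
induction along the sets $\mathfrak{B}_i$ that gives generation (Section~4.4
there), and the choice of transversals to suit the isomorphism (Section~6.3
there). Our observation for Theorem~\ref{thm:A} is that everything between these
two steps can be omitted. This also removes the hypothesis of faithfulness, for
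which \cite[Section~7]{Maglione} reports that no general construction is known.

The bijection is of interest in itself, and we prove it by a different method. We
build a normal series from the bottom up, adjoining one term of the filter at a
time, and compare its factors with the homogeneous components of the Lie ring.
Related comparisons for vector spaces and modules filtered by posets are made by
Burgos Gil and Mallick~\cite{BM} and by Gallup and Sawin~\cite[Section~6]{GS}. In
particular, the intersection condition verified in Section~\ref{sec:faithful} is
a group analogue of the distributivity condition in~\cite{GS}. Our proofs use no
result of~\cite{BM, GS, Maglione}.

\subsection{Detailed statement of results}\label{sec:results}

The definitions below are those of~\cite{Maglione}, and
Theorems~\ref{thm:A}--\ref{thm:D} correspond, in order, to the four theorems in
its introduction. The monoid $M$ carries a pre-order $\preceq$ that is compatible
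with addition and satisfies $0\preceq s$ for all $s\in M$.

\begin{definition}
   An \emph{$(M,G)$-filter} is a family $\phi=(\phi_s)_{s\in M}$ of normal
   subgroups of $G$, with trivial intersection and with
   $G=\langle\phi_s\mid s\neq 0\rangle$, that satisfies
   \[
      [\phi_s,\phi_t]\leq\phi_{s+t}
      \qquad\text{and}\qquad
      s\preceq t\implies\phi_s\geq\phi_t
      \qquad(s,t\in M).
   \]
   It is \emph{finite} if $\im(\phi)=\{\phi_s\mid s\in M\}$ is finite.
\end{definition}

Put
\[
   \partial\phi_s=\langle\phi_{s+t}\mid t\neq 0\rangle,\qquad
   L_s(\phi)=\phi_s/\partial\phi_s,\qquad
   L(\phi)=\bigoplus_{s\neq 0}L_s(\phi).
\]
Commutation in $G$ makes $L(\phi)$ an $M$-graded Lie ring
\cite[Theorem~3.1]{Wilson}. The elements of the summands $L_s(\phi)$ are called
\emph{homogeneous}.

\begin{definition}
   Let $\mathfrak{B}_0$ consist of the trivial subgroup. Let
   $\mathfrak{B}_{i+1}$ consist of the subgroups $\phi_s$, where $s$ runs over
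   the indices for which $\partial\phi_s$ is generated by members of
   $\mathfrak{B}_i$. We call $\phi$ \emph{inertia-free} when
   $\im(\phi)=\bigcup_{i\geq0}\mathfrak{B}_i$.
\end{definition}

The subgroups of a finite filter can always be placed in an inertia-free one.

\begin{thmalpha}\label{thm:B}
   For every finite $(M,G)$-filter $\phi$ there are an integer $d$ and a finite,
   inertia-free $(\N^d,G)$-filter $\theta$, with $\N^d$ ordered componentwise,
   such that $\im(\phi)\subseteq\im(\theta)$. Moreover, some surjection of sets
   $L(\theta)\to G$ carries a set of homogeneous generators of the abelian group
   $L(\theta)$ to a generating set of $G$.
\end{thmalpha}

The corresponding theorem of~\cite{Maglione} assumes that $\preceq$ is a partial
order, which we do not need. For the next result, let $\Lat(\phi)$ be the lattice
of normal subgroups generated by $\im(\phi)$.

\begin{definition}\label{def:faithful}
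   We call $\phi$ \emph{faithful} when some set $\mathcal{X}\subseteq G$ has the
   following properties.
   \begin{enumerate}
      \item[$(i)$] Each $K\in\Lat(\phi)$ is generated by $K\cap\mathcal{X}$.
      \item[$(ii)$] The assignment $K\mapsto K\cap\mathcal{X}$ embeds the lattice
      $\Lat(\phi)$ in the lattice of subsets of $\mathcal{X}$. In particular, it
      turns products into unions.
      \item[$(iii)$] Each $x\in\mathcal{X}$ lies in
      $\phi_s\setminus\partial\phi_s$ for exactly one $s\in M$, which we call the
      \emph{degree} of $x$.
   \end{enumerate}
\end{definition}

A generating sequence $(a_1,\dots,a_m)$ of a group is a \emph{polycyclic
generating sequence (pcgs)} if each $\langle a_{j+1},\dots,a_m\rangle$ is normal
in $\langle a_j,\dots,a_m\rangle$. The resulting cyclic quotients are its
\emph{factors}.

\begin{thmalpha}\label{thm:C}
   Let $\phi$ be a faithful, inertia-free $(M,G)$-filter. Some bijection
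   $L(\phi)\to G$ carries a pcgs of the abelian group $L(\phi)$, consisting of
   homogeneous elements, to a pcgs of $G$ with isomorphic factors.
\end{thmalpha}

It remains to define lifts. Let $\phi$ and $\theta$ be filters of $G$ and $H$
over $M$, and let $\beta:L(\phi)\to L(\theta)$ be an $M$-graded isomorphism. Take
transversals $\tau_s:L_s(\phi)\to\phi_s$ and $\sigma_s:L_s(\theta)\to\theta_s$,
that is, maps selecting an element from each coset. For $s$ in the \emph{border
set} $\mathcal{I}_\phi=\{s\mid\partial\phi_s\neq\phi_s\text{ or }\phi_s=1\}$,
take a generating set $\mathcal{Y}_s$ of $L_s(\phi)$ and put
$\mathcal{X}_s=\mathcal{Y}_s^{\tau_s}$. These choices define the \emph{partial
lift}
\begin{equation}\label{eqn:lift}
   x\longmapsto(\partial\phi_s\,x)^{\beta\sigma_s}
   \qquad(s\in\mathcal{I}_\phi,\ x\in\mathcal{X}_s).
\end{equation}
A \emph{lift} of $\beta$ is a homomorphism $G\to H$ induced by some partial lift.
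We read ``induced'' in the strong sense: the homomorphism agrees
with~\eqref{eqn:lift} on every $\mathcal{X}_s$, and these sets together generate
$G$, so that~\eqref{eqn:lift} determines it.

\begin{thmalpha}\label{thm:D}
   Let $\phi$ be an inertia-free $(M,G)$-filter, let $\alpha:G\to H$ be an
   isomorphism, and let $\theta$ be the filter given by
   $\theta_s=(\phi_s)^\alpha$. Then $\alpha$ is a lift of the $M$-graded Lie
   isomorphism $\hat\alpha:L(\phi)\to L(\theta)$ that it induces. The
   transversals $\tau_s$ and the generating sets $\mathcal{Y}_s$ may be
   prescribed arbitrarily.
\end{thmalpha}

\subsection{Overview}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:inert} contains the
whole proof of Theorems~\ref{thm:A} and~\ref{thm:D}. In Section~\ref{sec:series}
we construct the normal series and prove Theorem~\ref{thm:B}, and in
Section~\ref{sec:faithful} we prove Theorem~\ref{thm:C}. Two examples in
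Section~\ref{sec:examples} illustrate the hypotheses.

\section{Preliminaries}\label{sec:prelim}

We write $\N$ for the nonnegative integers. Maps written as exponents are
composed from left to right. For any filter, $s\preceq s+t$ gives
$\partial\phi_s\leq\phi_s$. Also $\partial\phi_0=G$, so $L_0(\phi)=0$. For
$s\neq0$ the group $L_s(\phi)$ is abelian, since
$[\phi_s,\phi_s]\leq\phi_{s+s}\leq\partial\phi_s$.

Let $\gamma_0=\gamma_1=G$ and $\gamma_{i+1}=[\gamma_i,G]$ for $i\geq1$. From
Section~\ref{sec:series} on we use two standard facts
\cite[Sections~5.1--5.2]{Robinson}. First,
$[\gamma_i,\gamma_j]\leq\gamma_{i+j}$. Second, a finitely generated nilpotent
group has no infinite strictly ascending chain of subgroups; equivalently, all
its subgroups are finitely generated.

\section{Inertia-free filters}\label{sec:inert}

The following lemma is the only consequence of being inertia-free that we need.

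\begin{lem}\label{lem:key}
   Let $\phi$ be an inertia-free $(M,G)$-filter. For every proper subgroup $K$ of
   $G$ there is $s\in M$ with $\partial\phi_s\leq K$ and $\phi_s\not\leq K$.
\end{lem}

\begin{proof}
   The members of $\im(\phi)=\bigcup_i\mathfrak{B}_i$ generate $G$, so there is a
   least $i$ such that some member of $\mathfrak{B}_i$ is not contained in $K$.
   As $i>0$, this member is $\phi_s$ for some $s$ such that $\partial\phi_s$ is
   generated by members of $\mathfrak{B}_{i-1}$. These lie in $K$ by the choice
   of $i$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:D}}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
   Let $K=\langle\mathcal{X}_s\mid s\in\mathcal{I}_\phi\rangle$. We have
   $\phi_s=\langle\mathcal{X}_s\rangle\,\partial\phi_s$ for
   $s\in\mathcal{I}_\phi$, and $\phi_s=\partial\phi_s$ for all other $s$. Hence
   $\partial\phi_s\leq K$ always implies $\phi_s\leq K$, and Lemma~\ref{lem:key}
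   gives $K=G$.

   The isomorphism $\alpha$ preserves commutators and maps $\phi_s$ onto
   $\theta_s$, hence $\partial\phi_s$ onto $\partial\theta_s$. So
   $\hat\alpha:\partial\phi_s\,x\mapsto\partial\theta_s\,x^\alpha$ defines an
   $M$-graded Lie isomorphism. On $L_s(\theta)$ put
   \[
      \sigma_s=\hat\alpha^{-1}\tau_s\,\alpha .
   \]
   This is a transversal, because $\alpha$ takes the element $y^{\tau_s}$ of a
   coset $y$ into the coset $y^{\hat\alpha}$. For $x=y^{\tau_s}\in\mathcal{X}_s$
   we obtain
   \[
      (\partial\phi_s\,x)^{\hat\alpha\sigma_s}
      =y^{\hat\alpha\sigma_s}=y^{\tau_s\alpha}=x^\alpha .
   \]
   Thus $\alpha$ is a lift of $\hat\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
   Let $\alpha:G\to H$ be an isomorphism. Functoriality, applied to $\alpha$ and
   to $\alpha^{-1}$, gives $\phi_s(G)^\alpha=\phi_s(H)$ for all $s$. Now apply
   Theorem~\ref{thm:D}.
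\end{proof}

\begin{remark}
   As in \cite[Section~6.3]{Maglione}, the transversals $\sigma_s$ depend on
   $\alpha$. This is unavoidable. Since $[\phi_s,G]\leq\partial\phi_s$, all inner
   automorphisms of $G$ induce the identity on $L(\phi)$, whereas one partial
   lift induces at most one homomorphism.
\end{remark}

\section{Normal series from filters}\label{sec:series}

Let $\phi$ be an inertia-free $(M,G)$-filter, and put $N_0=1$. As long as
$N_{i-1}\neq G$, use Lemma~\ref{lem:key} to choose $s_i\in M$ with
\begin{equation}\label{eqn:series}
   \partial\phi_{s_i}\leq N_{i-1}
   \quad\text{and}\quad
   \phi_{s_i}\not\leq N_{i-1},
   \qquad\text{and put}\quad N_i=\phi_{s_i}N_{i-1}.
\end{equation}
The chain ascends strictly, so it stops, and we obtain a normal series
$1=N_0<\dots<N_n=G$. By~\eqref{eqn:series} the indices $s_i$ are distinct and
nonzero, and there are natural epimorphisms
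\[
   \rho_i:L_{s_i}(\phi)\longrightarrow N_i/N_{i-1},
   \qquad
   \ker\rho_i=(\phi_{s_i}\cap N_{i-1})/\partial\phi_{s_i}.
\]
Let $A=L_{s_n}(\phi)\oplus\dots\oplus L_{s_1}(\phi)$. Fix transversals $\tau_s$
with $0^{\tau_s}=1$, and list the elements of $M\setminus\{0\}$ in any order that
begins $s_n,\dots,s_1$. Multiplying in that order, define
\[
   \pi:L(\phi)\longrightarrow G,\qquad
   \sum_s y_s\longmapsto\prod_s y_s^{\tau_s}
   \qquad(y_s\in L_s(\phi)).
\]

\begin{prop}\label{prop:pi}
   The map $\pi$ sends $A$ onto $G$, and it sends some pcgs of $A$ consisting of
   homogeneous elements to a pcgs of $G$. If every $\rho_i$ is injective, then
   $\pi$ is injective on $A$ and the two sequences have isomorphic factors.
\end{prop}

\begin{proof}
   The image of $\tau_{s_i}$ meets every coset of $N_{i-1}$ in $N_i$, and it does
   so exactly once if $\rho_i$ is injective. By induction on $i$, every element
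   of $N_i$ is a product $g_i\cdots g_1$ with each $g_j$ in the image of
   $\tau_{s_j}$, and the expression is unique if $\rho_1,\dots,\rho_i$ are
   injective. The case $i=n$ gives the claims on surjectivity and injectivity.

   Choose a finite generating sequence for each $L_{s_i}(\phi)$, and concatenate
   these blocks in the order $i=n,\dots,1$. The result is a pcgs of $A$, since
   $A$ is abelian. The image of block $i$ under $\pi$ generates $N_i$ modulo
   $N_{i-1}$, so the images of blocks $i,\dots,1$ generate $N_i$. Two consecutive
   tails of the image sequence therefore generate subgroups between $N_{i-1}$ and
   $N_i$, for some $i$. As $N_i/N_{i-1}$ is abelian, the smaller subgroup is
   normal in the larger, and we have a pcgs of $G$. If $\rho_i$ is injective, it
   identifies the factors coming from block $i$ in the two sequences.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

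As in \cite[Section~4.3]{Maglione}, we pull the filter back to a free commutative
monoid. There, inertia is then removed by forming products of iterated
commutators over restricted partitions. We intersect with the lower central
series instead.

\begin{proof}
   Write $\im(\phi)=\{\phi_{m_1},\dots,\phi_{m_d}\}$. For $a\in\N^d$ put
   $\mu(a)=\sum_j a_jm_j$ and $|a|=\sum_j a_j$, and define
   \[
      \theta_a=\phi_{\mu(a)}\cap\gamma_{|a|}.
   \]
   Both $\mu$ and $|\cdot|$ are additive, so these normal subgroups satisfy
   $[\theta_a,\theta_b]\leq\theta_{a+b}\leq\theta_a$. At the $j$th unit vector,
   $\theta$ takes the value $\phi_{m_j}$. Hence $\im(\phi)\subseteq\im(\theta)$,
   and the $\theta_a$ with $a\neq0$ generate $G$. If $G$ has class $c$, then
   $\theta_a=1$ whenever $|a|>c$. So $\theta$ is a finite $(\N^d,G)$-filter.

   Each $\partial\theta_a$ is generated by subgroups $\theta_b$ with $|b|>|a|$.
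   By induction on $i$, it follows that $\theta_a\in\mathfrak{B}_i$ whenever
   $|a|>c-i$. Thus $\theta$ is inertia-free. Apply Proposition~\ref{prop:pi} to
   $\theta$, and extend the pcgs of $A$ to a set of homogeneous generators of
   $L(\theta)$. Then $\pi$ is surjective, and the image of this set generates
   $G$.
\end{proof}

\section{Faithful filters}\label{sec:faithful}

We keep the notation of Section~\ref{sec:series}. For a faithful filter, the
degree of an element of $\mathcal{X}$ can be read off from its position in the
series. This shows that the series uses each homogeneous component in full.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
   By Proposition~\ref{prop:pi}, it suffices to show that $A=L(\phi)$ and that
   every $\rho_i$ is injective. Let $\mathcal{X}$ be as in
   Definition~\ref{def:faithful}. Since $N_0\in\mathfrak{B}_0\subseteq\im(\phi)$,
   every $N_i$ belongs to $\Lat(\phi)$.

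   Let $x\in\mathcal{X}$. By $(iii)$ we have $x\neq1$, so
   $x\in N_i\setminus N_{i-1}$ for some $i$. As $N_i=\phi_{s_i}N_{i-1}$,
   property $(ii)$ gives $x\in\phi_{s_i}$. As $\partial\phi_{s_i}\leq N_{i-1}$,
   we have $x\notin\partial\phi_{s_i}$. Hence $x$ has degree $s_i$.

   If $s\notin\{s_1,\dots,s_n\}$, then no element of $\mathcal{X}$ has degree
   $s$, so $\phi_s\cap\mathcal{X}\subseteq\partial\phi_s$. By $(i)$, this forces
   $L_s(\phi)=0$. Therefore $A=L(\phi)$.

   Likewise, the elements of $\phi_{s_i}\cap N_{i-1}\cap\mathcal{X}$ have their
   degrees among $s_1,\dots,s_{i-1}$, so they lie in $\partial\phi_{s_i}$. By
   $(i)$ they generate $\phi_{s_i}\cap N_{i-1}$. Therefore $\rho_i$ is injective.
\end{proof}

In particular, when $\phi$ is faithful, the sets $\mathcal{X}_s$ in
Theorem~\ref{thm:D} can be chosen to be disjoint and to form a pcgs of $G$, as
they do in~\cite{Maglione}.

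\section{Examples}\label{sec:examples}

In both examples, $\N^2$ is ordered componentwise.

\begin{ex}
   The rule $\phi_{(i,j)}(G)=\gamma_{i+j}$ defines an $\N^2$-filter functor. It
   is inertia-free by the induction in the proof of Theorem~\ref{thm:B}, so
   Theorem~\ref{thm:A} applies. If $G$ is the Heisenberg group of order $p^3$,
   then $L(\phi(G))$ consists of two copies of $G/\gamma_2$ and three copies of
   $\gamma_2$, and has order $p^7$. By Theorem~\ref{thm:C}, this filter is not
   faithful. So Theorem~\ref{thm:A} covers functors that the main theorem
   of~\cite{Maglione} does not.
\end{ex}

\begin{ex}
   The remaining hypothesis of Theorem~\ref{thm:A} cannot simply be dropped.
   Adapting an example from \cite[Section~2.3]{Maglione}, let
   $\phi_{(i,j)}(G)=\gamma_i$. Then $\phi_{s+(0,1)}=\phi_s$ for all $s$, so
   $L(\phi(G))=0$. The border set contains only indices with $\phi_s=1$. Hence
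   the sets $\mathcal{X}_s$ generate the trivial subgroup, and there are no lifts
   unless $G=1$.
\end{ex}

\end{document}
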